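# Auslander–Gorenstein and higher Auslander Nakayama algebras: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel classified the concave linear Nakayama algebras that are higher Auslander algebras. We remove the hypotheses "concave" and "linear", and weaken "higher Auslander" to "Auslander–Gorenstein". All Auslander–Gorenstein Nakayama algebras are described by necklaces of plane trees. The connected higher Auslander ones correspond to cyclic compositions with restricted parts. We also enumerate the Auslander regular Nakayama algebras, solving a problem of Klász and Marczinzik.

## 1. Introduction

### Conventions

Fix a field. A *Nakayama algebra* with $n$ simple modules is a finite-dimensional quotient of the path algebra of the oriented $n$-cycle by paths of positive length. It is determined by its Kupisch series $(c_a)_{a\in\mathbb Z/n}$, the lengths of its indecomposable projectives. This can be any sequence with $1\le c_a\le c_{a+1}+1$.

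The algebra is *cyclic* if no entry is $1$, and *linear* if exactly one entry is $1$. These are the connected cases, and their isomorphism classes correspond to Kupisch series up to rotation.

Let $0\to A\to I^0\to I^1\to\cdots$ be a minimal injective resolution. The algebra $A$ is:

* *Auslander–Gorenstein* if it has finite selfinjective dimension on both sides and $\operatorname{pd}I^i\le i$ for all $i$;
* *Auslander regular* if, in addition, it has finite global dimension;
* *minimal Auslander–Gorenstein of dimension $d\ge1$* if its selfinjective dimensions and its dominant dimension all equal $d$;
* *higher Auslander of global dimension $d\ge1$* if its global and dominant dimensions equal $d$.

### Previous results

Ringel [R3] classified the linear higher Auslander Nakayama algebras that are *concave*, meaning that the Kupisch series first increases and then decreases. For odd $d$ they correspond to weakly decreasing sequences of odd numbers bounded by $d$. For even $d$ they correspond to strictly increasing such sequences.

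Madsen, Marczinzik and Zaimi [MMZ] classified the higher Auslander Nakayama algebras with $d\ge n$. Sen [Se] reduced the cyclic case to the linear case; see also [STZ]. The strongest result I know in this direction is Shen's criterion [Sh2], which recognizes minimal Auslander–Gorenstein Nakayama algebras from their coloured resolution quivers.

For the larger Auslander–Gorenstein class, several tests are known. They use the Auslander–Reiten map [K], the Coxeter matrix in the linear case [KKM], or a recursion through syzygy filtered algebras [Sh3]. Klász [K] reduced the classification of Auslander–Gorenstein monomial algebras to the Nakayama case. The explicit enumeration of Auslander regular linear Nakayama algebras is Problem 1.8.2 of [KM], where the cyclic problem is raised as well.

### New results

A *tree* means a finite plane rooted tree. Its *height* is the number of vertices on a longest path from the root to a leaf. A tree is *steep* if, at every vertex, the subtrees rooted at the children have strictly increasing heights from left to right.

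A *diagram* consists of integers $r,s\ge1$ and two finite, possibly empty, sequences of trees $L_j,R_j$ for each $j\in\mathbb Z/r$. We call their members *left* and *right* trees. The *size* $n$ of the diagram is $r$ plus the total number of vertices in these trees.

A diagram defines a Nakayama algebra as follows.

1. Take vertices $v_j$ and copies of $L_j,R_j$ for all $j\in\mathbb Z$. The children of $v_j$, from left to right, are the roots of $L_j$, then $v_{j-s}$, then the roots of $R_j$.
2. Give $v_j$ *level* $j$. Give each child the level of its parent minus $s$.
3. Order the vertices by level, and from left to right within each level. Identify the resulting ordered set with $\mathbb Z$.
4. Let $f(a)$ be the parent of $a$, and put $c_a=f(a)-a$.

Every Kupisch series arises from a unique diagram, up to rotation of both. The global dimension is finite exactly when $s=1$ (Proposition 4).

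**Theorem 1.** *A Nakayama algebra is Auslander–Gorenstein if and only if its diagram satisfies the following conditions.*

* **(a)** *All trees are steep, and the heights in each $L_j$ strictly increase.*
* **(b)** *If $s\ge2$, there are no right trees.*
* **(c)** *If $s=1$ and $T\in R_j$ has height $k$, then the trees following $T$ in $R_j$ have height at most $k$. Moreover, for every $\delta\ge1$, the trees in $R_{j+\delta}$ have height at most $k+\delta$, and those in $L_{j+\delta}$ have height less than $k+\delta$.*

Specializing gives the full classification in Ringel's problem. The same parameters work for both parities of $d$. A *cyclic composition* of $n$ is a sequence of positive integers with sum $n$, taken up to rotation.

**Theorem 2.** *Let $d\ge1$. The isomorphism classes of connected higher Auslander Nakayama algebras with $n$ simple modules and global dimension $d$ correspond bijectively to the cyclic compositions $(a_1,\dots,a_u)$ of $n$ such that*

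* *$d/2<a_i\le d+1$ for all $i$;*
* *at most one part equals $d+1$;*
* *not all parts equal $(d+1)/2$.*

*The algebra is linear exactly when a part equals $d+1$. Thus the number of linear ones is the coefficient of $x^n$ in*
$$
\frac{x^{d+1}}{1-\sum_{d/2<a\le d}x^a}.
$$

Section 4 gives the Kupisch series explicitly. For fixed $d\ge3$, the number of linear algebras in Theorem 2 grows exponentially with $n$. Ringel's list contains polynomially many for odd $d$, and $2^{d/2}$ in total for even $d$.

For the last result, define
$$
t_1=x,\qquad \sigma_q=t_1+\dots+t_q,\qquad t_{q+1}=t_q\sigma_q,\qquad \sigma=\sum_{q\ge1}t_q .
$$
Define power series $W_0,W_1,\dots$ by the continued fraction recursion
$$
W_{q-1}=1+\frac{\sigma_qW_q}{1-t_qW_q}\qquad(q\ge1). \tag{1}
$$
It has a unique solution, since $W_q$ modulo $x^m$ determines $W_{q-1}$ modulo $x^{m+1}$. For a series $B$ without constant term, let
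$$
\operatorname{Cyc}(B)=\sum_{e\ge1}\frac{\varphi(e)}e\log\frac1{1-B(x^e)},
$$
where $\varphi$ is Euler's function.

**Theorem 3.** *Count isomorphism classes by the number of simple modules.*

1. *The Auslander regular linear Nakayama algebras have generating function $xW_1$.*
2. *The Auslander regular cyclic Nakayama algebras have generating function*
$$
\operatorname{Cyc}(\sigma)-\frac{x}{1-x}+\sum_{q\ge2}\bigl(\operatorname{Cyc}(t_qW_q)-\operatorname{Cyc}(t_q)\bigr).
$$
3. *For each fixed $s\ge2$, the Auslander–Gorenstein Nakayama algebras with parameter $s$ have generating function $\operatorname{Cyc}(\sigma)$.*

Expanding the first two series gives:

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| linear | 1 | 1 | 2 | 4 | 9 | 21 | 50 | 121 |
| cyclic | 0 | 1 | 3 | 8 | 18 | 44 | 99 | 239 |

The function $f$ goes back to Gustafson [G]. A diagram is a planar, lifted form of Ringel's resolution quiver [R1]. The lifted quiver also appears in [HSZ], and plane trees are used for linear algebras in [KMMRS]. The pairing in Lemma 6 is inspired by Ringel's homological permutation [R2]. Proposition 9 recovers Shen's criterion [Sh2] as a special case of Theorem 1. The new content of Theorem 2 is the parametrization and the count.

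## 2. Resolutions and diagrams

Let $A$ be a Nakayama algebra, and put $f(a)=a+c_a$ for $a\in\mathbb Z$. Kupisch series of length $n$ correspond exactly to the nondecreasing maps $f:\mathbb Z\to\mathbb Z$ with
$$
f(a)>a,\qquad f(a+n)=f(a)+n.
$$
Put $g(b)=\min\{a:f(a)\ge b\}$. Then $g(b)<b$, and for all $t\ge0$,
$$
g^t(b)\le a\iff b\le f^t(a). \tag{2}
$$

For $a<b\le f(a)$, let $M[a,b)$ be the uniserial module with composition factors $S_a,\dots,S_{b-1}$ from top to socle, with indices modulo $n$. Put $M[a,a)=0$. The indecomposable projectives and injectives are
$$
P_a=M[a,f(a)),\qquad I_b=M[g(b),b).
$$
Syzygies and cosyzygies of nonzero modules are therefore given by
$$
\Omega M[a,b)=M[b,f(a)),\qquad \Omega^{-1}M[a,b)=M[g(b),a). \tag{3}
$$

Call $f(a)$ the *parent* of $a$. The children of a vertex form a finite interval of integers. Define the *height* of $a$ by
$$
h(a)=\sup\{t+1:a\in f^t(\mathbb Z)\}.
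$$
The vertices of height $1$ are the *leaves*. The module $I_y$ is nonprojective exactly when $y$ is a leaf. By (2),
$$
f^tg^t(a)=\min\{b\ge a:h(b)>t\}. \tag{4}
$$

**Proposition 4.** *The construction in Section 1 is a bijection from diagrams of size $n$, up to rotation of the index $j$, to Kupisch series of length $n$, up to rotation. The global dimension is finite if and only if $s=1$.*

The last assertion is a form of the criterion in [Sh1].

*Proof.* In a diagram, each level is finite and nonempty. For large $t$, level $j$ consists of the descendants of $v_{j+ts}$ at distance $t$, so its left-to-right order is well defined. The parent map is nondecreasing and raises levels. The shift $j\mapsto j+r$ commutes with it. This shift is translation by $n$, since any $r$ consecutive levels contain exactly $n$ vertices. We thus obtain a Kupisch series.

Conversely, let $f$ be given. The set $V$ of vertices of infinite height consists of the integers whose residues lie on cycles of the induced map on $\mathbb Z/n$. Every forward orbit enters $V$, and $f$ restricts to an increasing bijection of $V$. Enumerate $V$ increasingly as $(v_j)$. Then
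$$
v_{j+r}=v_j+n,\qquad f(v_j)=v_{j+s}
$$
for unique $r,s\ge1$. The children of $v_j$ to the left and right of $v_{j-s}$ are roots of finite trees. These trees form $L_j$ and $R_j$.

The level $\lambda(a)$ of a vertex is characterized by $f^t(a)=v_{\lambda(a)+ts}$ for large $t$. Since $f$ is nondecreasing, so is $\lambda$. If $a<b$ have the same level, their ancestors remain in this order until they merge. Hence the construction recovers the original order on $\mathbb Z$, and the two procedures are inverse.

By (3), $M[a,b)$ has finite projective dimension exactly when two consecutive terms of $a,b,f(a),f(b),\dots$ agree. If $s=1$, then $b$ has the level of $a$ or of $f(a)$, so this happens. If $s\ge2$, it never happens for $M[v_0,v_1)$. ∎

When $s=1$, call $j$ a *cut* if, for every $\delta\ge1$, the trees in $L_{j+\delta}$ have height less than $\delta$, and those in $R_{j+\delta}$ have height at most $\delta$.

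**Lemma 5.** *We have $c_a=1$ if and only if $s=1$ and $a=v_j-1$ for a cut $j$.*

*Proof.* The equality $f(a)=a+1$ says that $s=1$, that $a$ is last in some level $j-1$, and that its parent is first in level $j$. Since $a\ge v_{j-1}$, that parent must be $v_j$.

A tree of height $k$ attached to $v_{j+\delta}$ occupies the levels $j+\delta-k,\dots,j+\delta-1$. The vertex $v_j$ is first in its level exactly when no left tree meets level $j$. The last vertex of level $j-1$ has parent $v_j$ exactly when no tree in any $R_{j+\delta}$, $\delta\ge1$, meets level $j-1$. These are the two conditions defining a cut. ∎

## 3. Proof of Theorem 1

Call a vertex $z$ *late* if it has a sibling $z'<z$ with $h(z')\ge h(z)$. A vertex has at most one child of infinite height, so late vertices have finite height. We show that both sides of Theorem 1 are equivalent to the following condition.

> **(C)** For every late vertex $z$, we have $h(b)\le h(z)$ whenever $z\le b<f(z)$.

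The *principal child* of a nonleaf is its leftmost child of maximal height. A vertex is *secondary* if it is not the principal child of its parent. Late vertices are secondary, and secondary vertices have finite height.

**Lemma 6.** *The map $z\mapsto g^{h(z)-1}(z)$ is a bijection from secondary vertices to leaves. Let $z$ be secondary of height $k$, and let $y$ be its leaf. Then:*

1. *$h(f^t(y))=t+1$ for $0\le t<k$.*
2. *If $z$ is late, then $\operatorname{pd}I_y\ge2k-1$, with equality exactly when (C) holds at $z$.*
3. *If $z$ is not late, then $\operatorname{pd}I_y=2k$.*

*Proof.* By (2), $y$ is the leftmost descendant of $z$ at distance $k-1$. It is therefore reached from $z$ by repeatedly taking the principal child. This proves statement 1.

Conversely, the forward orbit of a leaf contains a secondary vertex, for example its last vertex outside $V$. Taking the first secondary vertex in the orbit gives the inverse map.

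Put $x_0=g(y)$, $x_1=y$ and $x_{i+2}=f(x_i)$. This sequence is nondecreasing. By (3), $\operatorname{pd}I_y$ is the least $i$ with $x_{i+1}=x_{i+2}$.

Let $0\le t<k$. The minimality of $y$ gives $f^{k-1}(g(y))<z=f^{k-1}(y)$, so $x_{2t}<x_{2t+1}$. Also $x_{2t+1}<x_{2t+2}$, because the first vertex has height $t+1$ and the second has height at least $t+2$. Thus
$$
x_0<x_1<\dots<x_{2k},
$$
and $\operatorname{pd}I_y\ge2k-1$. Furthermore, by (4),
$$
x_{2k}=f^kg^k(z)=\min\{b\ge z:h(b)>k\},\qquad x_{2k+1}=f(z).
$$
Since $h(f(z))>k$, statement 2 follows.

If $z$ is secondary but not late, it has a sibling to its right of greater height. Siblings form an interval, so $x_{2k}$ is a sibling of $z$. Hence
$$
x_{2k}<x_{2k+2}=f(z)=x_{2k+1},
$$
which proves statement 3. ∎

**Lemma 7.** *Condition (C) is equivalent to (a)–(c). When it holds, the late vertices are exactly the roots of the right trees.*

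*Proof.* A root in $R_j$ is always late, because its left sibling $v_{j-s}$ has infinite height. Condition (a) says precisely that there are no other late vertices.

Assume (C), and let $z$ be late of level $i$. No vertex of $V$ lies between $z$ and $f(z)$. Since $v_i<f(z)$, we get $v_i<z$. Therefore
$$
z<v_{i+1}\le v_{i+s}\le f(z).
$$
This forces $s=1$ and $f(z)=v_{i+1}$. Thus $z$ is the root of a right tree, and (a) and (b) hold.

It remains to interpret (C) when $s=1$ and $z$ is the root of a tree $T\in R_j$ of height $k$. The vertices strictly between $z$ and $v_j$ are:

* the roots following $z$ in $R_j$;
* the vertices of level $j-1$ in trees of $R_{j+\delta}$, for $\delta\ge1$;
* the vertices of level $j$ in trees of $L_{j+\delta}$, for $\delta\ge1$.

Consider a tree of height $k'$ attached to $v_{j+\delta}$. The greatest height of its vertices of level $j-1$ is $k'-\delta$. At level $j$ it is $k'-\delta+1$. In either case, a nonpositive value means that the tree does not meet that level. So (C) at $z$ is exactly (c) for $T$. ∎

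**Proposition 8.** *The algebra $A$ is Auslander–Gorenstein if and only if (C) holds.*

*Proof.* We first describe the minimal injective resolution of $P_a$. Let $b=g(f(a))$ be the leftmost child of $f(a)$. Put
$$
y_0=f(a),\qquad y_1=a,\qquad y_{i+2}=g(y_i),
$$
and let $J_i$ be the integer interval $[y_{i+1},y_i)$. By (2), these intervals are the preimages
$$
J_{2t}=f^{-t}\bigl([a,f(a))\bigr),\qquad J_{2t+1}=f^{-t}\bigl([b,a)\bigr). \tag{5}
$$
By (3), the term of degree $i$ is $I_{y_i}$ if $J_0,\dots,J_i$ are all nonempty. Otherwise it is zero.

*Necessity.* Let $a$ be late of height $k$. Both $[a,f(a))$ and $[b,a)$ contain a vertex of height at least $k$. So $J_0,\dots,J_{2k-1}$ are nonempty, and the term of degree $2k-1$ is $I_y$ with $y=g^{k-1}(a)$. If $A$ is Auslander–Gorenstein, then $\operatorname{pd}I_y\le2k-1$. Lemma 6(2) gives (C) at $a$.

*Sufficiency.* Assume (C). By Lemma 6, all injectives have finite projective dimension.

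All projectives also have finite injective dimension. Indeed, if $a$ is late of height $k$, then (C) and (5) give
$$
J_{2k}=\varnothing. \tag{6}
$$
If $a$ is not late, its left siblings have finite height, so $J_{2t+1}$ is empty for large $t$.

Next, for every vertex $y$ and every $t\ge0$,
$$
h(f^t(y))>t+1\quad\Longrightarrow\quad \operatorname{pd}I_y\le2t. \tag{7}
$$
This is clear if $y$ is not a leaf. If $y$ is the leaf of a secondary vertex of height $k$, then Lemma 6(1) forces $k\le t$, and Lemma 6(2),(3) give $\operatorname{pd}I_y\le2k$.

Now let $I_y$, with $y=y_i$, be a nonzero term of degree $i$ in the resolution of $P_a$. We must show that $\operatorname{pd}I_y\le i$. For $i=0$, the vertex $y=f(a)$ is not a leaf, so $I_y$ is projective.

Suppose $i=2t+1$. Then $y=g^t(a)$. Since $J_{2t+1}\ne\varnothing$, the vertex $a$ has a left sibling of height at least $t+1$.

* If $h(a)>t+1$, then $f^t(y)=a$ by (4), and (7) applies.
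* Otherwise $a$ is late, of height $k\le t+1$. By (6), $i\le2k-1$, so $k=t+1$. Lemma 6(2) gives $\operatorname{pd}I_y=i$.

Suppose $i=2t+2$. Then $y$ is the least element of the nonempty interval $J_{2t+1}$. So $f^t(y)$ is a left sibling of $a$, and $f^{t+1}(y)=f(a)$.

* If $h(f(a))>t+2$, then (7) gives $\operatorname{pd}I_y\le2t+2$.
* Otherwise $h(a)\le t+1\le h(f^t(y))$. Then $a$ is late and its parent has finite height, contrary to Lemma 7. ∎

Lemma 7 and Proposition 8 prove Theorem 1.

## 4. Proof of Theorem 2

The next proposition is Shen's criterion [Sh2], expressed in diagrams.

**Proposition 9.** *Let $d\ge1$ and $k=\lceil d/2\rceil$. A Nakayama algebra is minimal Auslander–Gorenstein of dimension $d$ if and only if its diagram has at least one tree, every tree is a chain of height $k$, and:*

* *for odd $d$, we have $s=1$ and there are no left trees;*
* *for even $d$, there are no right trees and each $L_j$ contains at most one tree.*

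*Proof.* We use the standard left-right symmetry of dominant dimension, and the equality of the two selfinjective dimensions when both are finite.

A non-selfinjective algebra is minimal Auslander–Gorenstein of dimension $d$ exactly when it is Auslander–Gorenstein and all its indecomposable nonprojective injectives have projective dimension $d$. To see this, suppose first that it is minimal Auslander–Gorenstein. Then $I^i$ is projective for $i<d$, and all injectives have projective dimension at most $d$. So it is Auslander–Gorenstein. The first $d$ terms of the minimal projective resolution of an injective $I$ are injective. If $0<\operatorname{pd}I<d$, the last map would split, which is impossible.

Conversely, the inequality $\operatorname{pd}I^i\le i$ forces $I^i$ to be projective for $i<d$. The selfinjective dimension is $d$, and $I^d$ is not projective, since otherwise the last map would split.

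Now apply Lemmas 6 and 7. The condition on injectives says that all secondary vertices have height $k$, and that they are all late if $d$ is odd, while none is late if $d$ is even.

Every root of a left or right tree is secondary, so every tree has height $k$. A branching inside a tree would give a secondary vertex of smaller height, so every tree is a chain. The parity of $d$ determines the side of the trees, and (a) and (b) give the remaining restrictions.

Conversely, the listed diagrams satisfy (a)–(c), and their secondary vertices have the required height and type. ∎

*Proof of Theorem 2.* By Propositions 4 and 9, the higher Auslander algebras are given by the diagrams just listed with $s=1$. List the attachment indices of the chains, with multiplicity, as
$$
\dots\le j_0\le j_1\le\cdots,\qquad j_{i+u}=j_i+r.
$$
Up to rotation, the diagram is determined by the cyclic sequence of gaps $j_i-j_{i-1}$. For odd $d$, the gaps are arbitrary nonnegative integers, not all zero. For even $d$, they are arbitrary positive integers. Put
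$$
a_i=k+j_i-j_{i-1}.
$$
Then $a_1+\dots+a_u=uk+r=n$. In both cases the restrictions on the gaps say exactly that $a_i>d/2$ for all $i$, and that not all $a_i$ equal $(d+1)/2$.

An index $j$ with $j_{i-1}\le j<j_i$ is a cut exactly when $j_i-j\ge k$ for odd $d$, or $j_i-j\ge k+1$ for even $d$. Both conditions read $k+j_i-j\ge d+1$. By Lemma 5, the number of entries $1$ in the Kupisch series is therefore
$$
\sum_{i=1}^u\max(0,a_i-d).
$$
This gives the stated conditions for connectedness and linearity.

In the linear case, rotate the unique part $d+1$ to the front. The remaining parts form an arbitrary composition of $n-d-1$ with parts in $(d/2,d]$. This gives the generating function. ∎

**The Kupisch series.** Given $(a_1,\dots,a_u)$, put $r=n-uk$ and $j_i=\sum_{l\le i}(a_l-k)$. Define
$$
m_j=\#\{1\le i\le u:j_i\equiv j\pmod r\},\qquad w_j=1+m_{j+1}+\dots+m_{j+k}.
$$
Level $j$ has $w_j$ vertices. The vertex $v_j$ comes first for odd $d$ and last for even $d$. The parent map sends $v_j$ and the $m_{j+1}$ vertices nearest to it in its level to $v_{j+1}$. It sends the remaining vertices, in order, to consecutive vertices next to $v_{j+1}$.

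Hence the Kupisch series is the concatenation, for $j=0,\dots,r-1$, of the blocks
$$
\begin{cases}
\bigl(w_j-\min(p,m_{j+1})\bigr)_{p=0}^{w_j-1}, & d\text{ odd},\\[4pt]
\bigl(\underbrace{w_{j+1}+m_{j+1},\dots,w_{j+1}+m_{j+1}}_{w_j-1},\ w_{j+1}\bigr), & d\text{ even}.
\end{cases}
$$
For example, $d=4$ and the composition $(5,3,3,3)$ give the non-concave series
$$
(2,3,3,4,4,3,4,4,3,3,3,2,2,1).
$$

## 5. Proof of Theorem 3

Give a tree with $m$ vertices weight $x^m$. Removing the last subtree of the root from a steep tree of height $q+1$ produces two trees: an arbitrary steep tree of height $q$, and an arbitrary steep tree of height at most $q$. By induction, $t_q$ counts the steep trees of height $q$, and $\sigma_q$ counts those of height at most $q$.

**Encoding by words.** Consider a diagram satisfying (a). The vertex $v_j$ together with $L_j$ is an arbitrary steep tree $T_j$. For each $j$ in order, write a letter $U(T_j)$, followed by the letters $D(T)$ for $T\in R_j$, in their given order. A letter has the height and weight of its tree.

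For fixed $s$, this identifies the diagrams satisfying (a), up to rotation, with the cyclic words that contain at least one $U$. A diagram of size $n$ has weight $x^n$.

Read a word using a nonnegative integer *state* $q$, with these rules:

* $U(T)$ is allowed if $T$ has height at most $q+1$. The new state is $q+1$.
* $D(T)$ is allowed if $T$ has height at most $q$. The new state is the height of $T$.

A word is *admissible* from a given state if all its letters are allowed. In a cyclic word containing a $D$, all states are determined, so no initial state is needed.

Let $s=1$. Condition (c) says the following about the periodically repeated word. After a letter $D$ of height $k$, any later letter has height at most $k+\delta$, where $\delta$ counts the subsequent letters $U$ up to and including that later letter.

Admissibility is this bound for the nearest preceding $D$. It implies the bounds for all earlier letters $D$, because an allowed $D$ never raises the state. Thus a cyclic word containing a $D$ satisfies (c) exactly when it is admissible. For words without a $D$, condition (c) is vacuous.

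**The continued fraction.** Let $W_q$ count the finite words, including the empty word, that are admissible from state $q$ and whose letters $D$ all have height greater than $q$.

A nonempty word counted by $W_{q-1}$ must begin with a $U$. This letter contributes $\sigma_q$ and leads to state $q$. Split the rest of the word at its letters $D$ of height $q$. The pieces are arbitrary words counted by $W_q$: each ends in a state at least $q$, so a following $D$ of height $q$ is always allowed. Therefore
$$
W_{q-1}=1+\sigma_qW_q\sum_{m\ge0}(t_qW_q)^m,
$$
which is (1).

**Linear algebras.** By Lemma 5, Kupisch series $(c_0,\dots,c_{n-1})$ ending in $1$ correspond to indexed diagrams with $s=1$ and a cut at $0$. Read the word of such a diagram for $j=1,\dots,r$.

The cut condition is the bound above for a fictitious $D$ of height $0$ placed before the word. So the cut condition and (c) imply admissibility from state $0$. Conversely, a word admissible from state $0$ is admissible from every state. Its infinite repetition is then admissible from state $0$, which gives both the cut condition and (c).

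Consequently $W_0-1$ counts the Auslander regular Kupisch series ending in $1$. Each splits uniquely after its entries $1$ into Kupisch series of linear algebras. A product is Auslander regular exactly when its factors are. If $\Lambda$ is the generating function of the Auslander regular linear algebras, it follows that
$$
W_0=\frac1{1-\Lambda}.
$$
Equation (1) for $q=1$ gives $W_0=1/(1-xW_1)$. Hence $\Lambda=xW_1$, proving statement 1.

**Cyclic algebras.** By Pólya's cycle construction [FS, Chapter I], $\operatorname{Cyc}(B)$ counts the nonempty cyclic sequences of objects counted by $B$.

Cyclic words without a $D$ contribute $\operatorname{Cyc}(\sigma)$. Now suppose the least height of a $D$ in an admissible cyclic word is $q$. Splitting before each $D$ of height $q$ identifies the word with a cyclic sequence of blocks counted by $t_qW_q$. We must discard the words without a $U$, which are counted by $\operatorname{Cyc}(t_q)$. Thus all Auslander regular Kupisch series, up to rotation, are counted by
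$$
\operatorname{Cyc}(\sigma)+\sum_{q\ge1}\bigl(\operatorname{Cyc}(t_qW_q)-\operatorname{Cyc}(t_q)\bigr).
$$
Those containing an entry $1$ are cyclic sequences of linear series, counted by $\operatorname{Cyc}(\Lambda)=\operatorname{Cyc}(t_1W_1)$. Subtracting these and using $\operatorname{Cyc}(t_1)=x/(1-x)$ proves statement 2.

**Infinite global dimension.** For $s\ge2$, Theorem 1 allows exactly the cyclic words without a $D$. By Lemma 5, all the corresponding algebras are cyclic. They are counted by $\operatorname{Cyc}(\sigma)$, proving statement 3. ∎

## References

* [FS] P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
* [G] W. H. Gustafson, *Global dimension in serial rings*, J. Algebra 97 (1985).
* [HSZ] Z. Han, D. Shen, J. Zhou, *Resolution quivers and the QF-1 property of higher Auslander Nakayama algebras*, arXiv:2610.34716.
* [K] V. Klász, *The Auslander–Gorenstein condition for monomial algebras*, arXiv:2508.06957.
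* [KKM] V. Klász, M. Kleinau, R. Marczinzik, *Classification of Auslander–Gorenstein monomial algebras: The acyclic case*, arXiv:2604.02146.
* [KM] V. Klász, R. Marczinzik, *A survey on Auslander–Gorenstein algebras*, arXiv:2508.19079.
* [KMMRS] V. Klász, R. Marczinzik, A. Mellit, M. Rubey, C. Stump, *On the global dimension of Nakayama algebras*, arXiv:2503.18415.
* [MMZ] D. O. Madsen, R. Marczinzik, G. Zaimi, *On the classification of higher Auslander algebras for Nakayama algebras*, J. Algebra 556 (2020), 776–805.
* [R1] C. M. Ringel, *The Gorenstein projective modules for the Nakayama algebras. I*, J. Algebra 385 (2013).
* [R2] C. M. Ringel, *The finitistic dimension of a Nakayama algebra*, J. Algebra 576 (2021).
* [R3] C. M. Ringel, *Linear Nakayama algebras which are higher Auslander algebras*, arXiv:2104.13806.
* [Se] E. Sen, *Nakayama algebras which are higher Auslander algebras*, arXiv:2009.03383.
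* [Sh1] D. Shen, *A note on homological properties of Nakayama algebras*, Arch. Math. 108 (2017).
* [Sh2] D. Shen, *The resolution quiver of Nakayama algebras which are minimal Auslander–Gorenstein*, arXiv:2511.14180.
* [Sh3] D. Shen, *A Serre-type criterion for $n$-Gorenstein rings and its application to Nakayama algebras*, arXiv:2607.17497.
* [STZ] E. Sen, G. Todorov, S. Zhu, *Defect invariant Nakayama algebras*, arXiv:2406.00254.
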